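# Invariant Measures in State Coordinates Identify Chaotic Flows up to a Time Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of chaotic systems are often fitted to invariant measures, although very different systems can share the same measure. We show that for chaotic flows this ambiguity typically consists of a single number. Our first result holds for almost every smooth vector field, in any dimension, and for each of its chaotic SRB measures. On the attractor, every smooth vector field preserving the measure is a constant multiple of the true field, and every smooth diffeomorphism preserving it is a time-$t$ map of the true flow. Our second result needs no genericity: every $C^2$ vector field preserving the physical measure of the classical Lorenz equations is a constant multiple of the Lorenz field on the attractor. In both settings, the two-dimensional delay measure of one typical observable removes the remaining ambiguity, and no initial condition is needed. These guarantees require smooth models and concern only the support of the measure.

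---

*Introduction.*— Two long chaotic trajectories cannot usefully be compared point by point, so many identification methods compare their long-time statistics instead [1–4]. These methods raise a basic question: which models share a given invariant measure? In general, many do. For example, every rotation of a torus preserves area.

Botvinick-Greenhouse, Martin and Yang [1] addressed this by passing to time-delay coordinates. Fix two systems and an integer $m$ larger than twice the dimension of their attractors. They prove that, for almost every observable, equality of the $(m+1)$-dimensional delay measures gives a topological conjugacy. They obtain equality of the systems from $m$ such measures, together with a shared state measure and agreement along an initial orbit segment. Later uniqueness theorems use other additional information: the pushforwards of several densities [5], a finite-dimensional model family [6], or a time-ordered trajectory [7].

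We show that for a typical chaotic flow, and for the Lorenz flow itself, almost none of this information is needed. The state-coordinate measure is the distribution of unordered snapshots, and it already determines the vector field on the attractor up to the unit and direction of time. Delay coordinates are needed only to fix that constant, and two of them suffice in any dimension.

The closest result we know is due to Brown [8], who showed that for certain invariant measures of Anosov maps of the two-torus, the group of measure-preserving diffeomorphisms is virtually cyclic. Centralizer theorems [9, 10] also show that chaotic systems have few symmetries, but they assume that the competitor commutes with the dynamics. Here commutation is a conclusion. Our proofs build on two known ideas: invariant bundles of hyperbolic systems are rarely smooth [11], and extra smoothness forces an affine structure along stable leaves [12].

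*State-coordinate invariant measures.*— Let $v$ be a vector field on an open set $U\subseteq\mathbb R^n$ with flow $\varphi_t$, and let $\mu$ be an invariant probability measure with compact support $\Lambda$. A vector field $w$ *preserves* $\mu$ if $\operatorname{div}(w\mu)=0$, that is,

$$\int w\cdot\nabla f\,d\mu=0\quad\text{for all test functions } f. \tag{1}$$

A diffeomorphism $S$ preserves $\mu$ if $S\#\mu=\mu$. The fields $cv$ and the maps $\varphi_t$ always preserve $\mu$. We ask whether anything else does.

The standard model for the statistics of a strange attractor is a *chaotic SRB measure*. This is an ergodic measure with a positive Lyapunov exponent, no zero exponent except along the flow, and absolutely continuous conditional measures on unstable manifolds. Such measures are physical. Their attractors need not be uniformly hyperbolic and may contain equilibria.

*Theoretical Results.*— Full statements and proofs appear in the supplemental materials (**SM**). "Almost every" is meant in the sense of prevalence [13].

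**Theorem 1 (Sketch).** *For almost every smooth vector field $v$, every chaotic SRB measure $\mu$ of $v$ has the following properties. A smooth vector field preserving $\mu$ equals $cv$ on $\Lambda$ for some constant $c$. A smooth diffeomorphism preserving $\mu$ equals $\varphi_t$ on $\Lambda$ for some $t$.*

The key observation is that (1) is linear in $w$ and invariant under the flow. The values of its solutions therefore form an invariant field of subspaces, which is smooth wherever its dimension is largest. We show that a typical chaotic flow has no such field other than the flow direction and the whole space. The whole space would give $\mu$ a smooth density, which is impossible for a typical $v$.

A statement about almost every field says nothing about a particular equation. Our second result treats the standard benchmark directly, starting from Tucker's theorem [14].

**Theorem 2 (Sketch).** *Let $v$ be the Lorenz field with parameters $(10,28,8/3)$ and let $\mu$ be the physical measure of its attractor $\Lambda$. A $C^2$ vector field preserving $\mu$ equals $cv$ on $\Lambda$. A $C^3$ diffeomorphism preserving $\mu$ commutes with the flow on $\Lambda$.*

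In [1, Fig. 4], a model trained only to preserve the Lorenz measure converges to the identity map. Theorem 2 describes the exact minimizers of that loss. Up to at most countably many symmetries they are the maps $\varphi_t$, and the identity is the case $t=0$. One small delay measure selects the correct map.

**Corollary 1 (Sketch).** *In either setting, fix $\tau>0$. For almost every scalar observable $y$, the measure $\mu$ and the planar delay measure $(y,y\circ\varphi_\tau)\#\mu$ determine $\varphi_\tau$ on $\Lambda$ among all smooth diffeomorphisms.*

Partial observations are covered whenever they embed the state space, as typical delay maps do [15].

**Corollary 2 (Sketch).** *In either setting, the image of $\mu$ under any smooth embedding determines the embedded vector field on the attractor up to a constant. The embedding need not be known.*

*Algorithms.*— The linearity of (1) gives an estimator that uses no time stamps and simulates no trajectories. Suppose that $v=\sum_j\vartheta^*_jw_j$ for a known library $w_1,\dots,w_p$.

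> **Algorithm 1: Identification from unordered snapshots.**
> **Input.** Samples $x_1,\dots,x_N$ from $\mu$ and a degree $D$.
> (i) List the monomials $f_\alpha$ of degree at most $D$.
> (ii) Form the matrix $\widehat M_{\alpha j}=N^{-1}\sum_{i}w_j(x_i)\cdot\nabla f_\alpha(x_i)$.
> **Output.** A unit vector $\widehat\vartheta$ minimizing $|\widehat M\vartheta|$.

In the **SM** we show that, for large enough $D$, this recovers the direction of $\vartheta^*$ at rate $N^{-1/2}$ from independent samples.

*Conclusion.*— Invariant measures fail to identify dynamics in general. For typical chaotic flows and for the Lorenz equations, they miss only the time scale. Two questions remain open: whether generic diffeomorphisms that do not come from flows are similarly rigid, and how stable the reconstruction is over infinite-dimensional model classes.

---

# Supplemental Materials

## 1 Introduction

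Section 2 collects definitions and the published results that we use. Section 3 states our results in full, discusses their scope, and proves them.

## 2 Background and Preliminaries

### 2.1 Invariant Measures and Homoclinic Classes

"Smooth" means $C^\infty$. Competing fields and diffeomorphisms need only be defined near $\Lambda=\operatorname{supp}\mu$. For a $C^1$ field $w$, condition (1) is equivalent to invariance of $\mu$ under the flow of $w$, and it extends to $C^1$ test functions. If $S\#\mu=\mu$, then $S(\Lambda)=\Lambda$. Replacing $f$ by $f\circ S$ in (1) shows that $S_*w=(DS\,w)\circ S^{-1}$ preserves $\mu$ whenever $w$ does.

Let $O$ be a hyperbolic periodic orbit with at least one transverse homoclinic orbit. Its *homoclinic class* $H(O)$ is the closure of the union of all such orbits. We use the following standard consequences of the inclination and shadowing lemmas [16].

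- $H(O)$ contains a dense forward orbit and infinitely many transverse homoclinic orbits of $O$.
- The periodic orbits $O'$ with $H(O')=H(O)$ are dense in $H(O)$.
- Any finite sequence of homoclinic excursions, separated by sufficiently many turns along $O$, is shadowed by a periodic orbit in $H(O)$.

The support of a chaotic SRB measure is a homoclinic class. Indeed, Katok's theorem [17], in its version for flows, gives a hyperbolic periodic orbit $O$ homoclinically related to $\mu$, with $\operatorname{supp}\mu\subseteq H(O)$. The SRB property gives $W^u(O)\subseteq\operatorname{supp}\mu$ [18, Corollary 2.26]. Since $H(O)\subseteq\overline{W^u(O)}$, the two sets coincide.

We also use Sternberg's theorem [19]: near a hyperbolic fixed point with nonresonant eigenvalues, a smooth diffeomorphism or vector field is smoothly conjugate to its linear part.

### 2.2 Prevalence

Give $C^\infty(U,\mathbb R^n)$ and $C^1(U,\mathbb R)$ the topologies of locally uniform convergence of derivatives. Both are separable Fréchet spaces. A Borel set $B$ is *shy* if some compactly supported probability measure vanishes on all translates of $B$. This holds if $B$ has *null slices*, meaning that for some finite-dimensional subspace $E$, every set $B\cap(v+E)$ is Lebesgue-null in $v+E$. Countable unions of shy sets are shy [13]. A property holds for *almost every* element if it holds outside a shy set.

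### 2.3 The Lorenz Attractor

The Lorenz field is

$$v(x)=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big),\qquad \operatorname{div}v=-\tfrac{41}3 .$$

We use the following known facts.

**(L1)** [14, 20] There is a compact transitive attracting set $\Lambda$ whose only equilibrium is the origin $o$. It has a continuous invariant dominated splitting $E^s\oplus E^{cu}$. The line $E^s$ is uniformly contracted, area in the plane $E^{cu}$ is uniformly expanded, and $v\in E^{cu}$. Compact invariant subsets not containing $o$ are hyperbolic of saddle type.

**(L2)** [21] The set $\Lambda$ carries a unique physical measure $\mu$, which is a chaotic SRB measure with support $\Lambda$. Hence $\Lambda=H(O)$ for some $O$, and $W^u(O)$ is a dense subset of $\Lambda$ tangent to $E^{cu}$. Moreover, there is $\delta>0$ such that two points of $\Lambda$ that remain $\delta$-close at all times lie on the same orbit.

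**(L3)** [22] The unstable manifold of every periodic orbit in $\Lambda$ meets $W^s(o)$.

**(L4)** [23] The strong stable leaves $W^{ss}(x)$, $x\in\Lambda$, are tangent to $E^s$ at points of $\Lambda$. They have smooth parametrizations $H_x:\mathbb R\to W^{ss}(x)$ with $H_x(0)=x$, $|H_x'(0)|=1$ and

$$\varphi_t(H_x(s))=H_{\varphi_tx}(\kappa_t(x)s),\qquad \kappa_t(x)=\|D\varphi_t|_{E^s_x}\|.$$

These depend continuously on $x$ in the $C^3$ topology on compact sets. We suppress the choice of orientation of $E^s_x$, which plays no role.

The eigenvalues at $o$ are

$$\lambda_u=\tfrac{-11+\sqrt{1201}}2,\qquad \lambda_w=-\tfrac83,\qquad \lambda_s=\tfrac{-11-\sqrt{1201}}2 .$$

They are nonresonant, as one sees by comparing rational and irrational parts. We fix smooth coordinates $(\xi_u,\xi_w,\xi_s)$ near $o$ in which the flow is linear and diagonal.

## 3 Main Theoretical Results

### 3.1 Statements

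**Theorem S1.** *Let $U\subseteq\mathbb R^n$ be open. For all $v\in C^\infty(U,\mathbb R^n)$ outside a set that is both shy and meager, the following holds. Let $\mu$ be any invariant probability measure whose support $\Lambda$ is a compact homoclinic class, for instance a chaotic SRB measure.*

*(a) If a smooth vector field $w$ preserves $\mu$, then $w=cv$ on $\Lambda$ for some $c\in\mathbb R$.*

*(b) If a smooth diffeomorphism $S$ preserves $\mu$, then $S=\varphi_t$ on $\Lambda$ for some $t\in\mathbb R$.*

**Theorem S2.** *Let $v$, $\Lambda$ and $\mu$ be the Lorenz field, attractor and physical measure.*

*(a) If a $C^2$ vector field $w$ preserves $\mu$, then $w=cv$ on $\Lambda$ for some $c\in\mathbb R$.*

*(b) Every $C^3$ diffeomorphism preserving $\mu$ commutes with the flow on $\Lambda$. There are at most countably many such maps $S_j$ such that every other one equals some $S_j\circ\varphi_t$ on $\Lambda$.*

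In the next three statements, $(v,\mu)$ is as in either theorem.

**Corollary S1.** *Fix $\tau>0$. For almost every $y\in C^1(U,\mathbb R)$, every smooth diffeomorphism $S$ satisfying*

$$S\#\mu=\mu,\qquad (y,y\circ S)\#\mu=(y,y\circ\varphi_\tau)\#\mu$$

*equals $\varphi_\tau$ on $\Lambda$.*

**Corollary S2.** *Let $\Psi$ be a smooth embedding of a neighborhood of $\Lambda$ into $\mathbb R^m$. Every smooth vector field on $\mathbb R^m$ preserving $\Psi\#\mu$ equals $c\,\Psi_*v$ on $\Psi(\Lambda)$ for some $c\in\mathbb R$.*

**Proposition S1.** *Let $w_1,\dots,w_p$ be smooth fields whose restrictions to $\Lambda$ are linearly independent, and let $v=\sum_j\vartheta_j^*w_j$. For all large $D$, Algorithm 1 applied to $N$ independent samples from $\mu$ satisfies $\mathbb E\operatorname{dist}(\widehat\vartheta,\mathbb R\vartheta^*)=O(N^{-1/2})$.*

### 3.2 Discussion

Genericity is imposed only on the true field. The competitors are arbitrary within the stated smoothness classes, and need not be chaotic, ergodic or close to $v$. Likewise, the exceptional observables in Corollary S1 do not depend on $S$. For the systems covered here, the corollary shows that the objective of [1, Algorithm 2] identifies the dynamics with one observable, two delay coordinates and no initial condition.

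Some restriction on the true system is necessary. If $\mu$ has a smooth positive density $\rho$ on an open set, then $u/\rho$ preserves $\mu$ for every divergence-free field $u$ compactly supported in that set. Symmetries must also be allowed in Theorem S2(b), because the Lorenz field commutes with $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$. We do not prove that this is the only one.

A smooth model cannot be identified away from $\Lambda$, but an analytic one can [7]. In the Lorenz case, discs of $W^u(O)$ accumulate on a local unstable disc of $O$. An analytic function vanishing on $\Lambda$ therefore vanishes on all normal lines to that disc, and hence identically. So every real-analytic field on $\mathbb R^3$ that preserves the Lorenz measure equals $cv$ everywhere.

### 3.3 Proof of Main Results

The following lemma is used in both theorems.

**Lemma S1.** *Let $\mu$ be an invariant measure whose support $\Lambda$ is a compact homoclinic class.*

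*(i) If a $C^1$ field $w$ preserves $\mu$ and is parallel to $v$ at all points of $\Lambda$ where $v\ne0$, then $w=cv$ on $\Lambda$.*

*(ii) If a diffeomorphism $S$ satisfies $S(\Lambda)=\Lambda$ and $S_*v=cv$ on $\Lambda$, then $S\circ\varphi_t=\varphi_{ct}\circ S$ on $\Lambda$ and $c=\pm1$.*

*Proof.* (i) Put $a=w\cdot v/|v|^2$ on $\{v\neq0\}$. For $f$ compactly supported in this set,

$$0=\int v\cdot\nabla(af)\,d\mu=\int f\,v\cdot\nabla a\,d\mu+\int w\cdot\nabla f\,d\mu=\int f\,v\cdot\nabla a\,d\mu .$$

Thus $a$ is constant along each nonstationary orbit in $\Lambda$. One such orbit is dense, and continuity gives the claim.

(ii) For $x\in\Lambda$, the curve $t\mapsto S(\varphi_tx)$ solves $\dot x=cv(x)$, which gives the identity. Also $c\neq0$, since $S$ is a diffeomorphism. The set of minimal periods of periodic orbits in $\Lambda$ is therefore mapped onto itself by multiplication by $|c|$. Its infimum is finite and positive [24], so $|c|=1$. ∎

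#### 3.3.1 Proof of Theorem S1

Put $d=n-1$. Call $\lambda_1,\dots,\lambda_d$ *independent* if $\prod_i\lambda_i^{k_i}\ne1$ for all nonzero $k\in\mathbb Z^d$. Independent eigenvalues of a real matrix are simple, nonresonant and off the unit circle. Consider three conditions on $v$.

**(G1)** The multipliers of every periodic orbit are independent.

**(G2)** Distinct periodic orbits have distinct minimal periods.

**(G3)** Let $\Sigma$ be a cross-section through a point $p$ of a hyperbolic periodic orbit, let $\Gamma$ be a transverse homoclinic orbit of that periodic orbit, and let $0<k<d$. Then no smooth field $P$ of $k$-planes tangent to $\Sigma$ near $p$ is invariant along $\Gamma$.

In (G3), *invariant along $\Gamma$* means that the planes $P(x)$, for all $x\in\Gamma\cap\Sigma$ near $p$, are carried to one another by the derivatives of the Poincaré maps along $\Gamma$. This links the points of $\Gamma$ leaving $p$ to those returning to $p$.

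The next lemma shows that smoothness leaves only finitely many choices at each end of $\Gamma$.

**Lemma S2.** *Let $A$ be a real $d\times d$ matrix with independent eigenvalues $\lambda_i$. Choose $\eta<1$ and $r\in\mathbb N$ such that $\min(|\lambda_i|,|\lambda_i|^{-1})\le\eta$ and $\eta^r<|\lambda_j/\lambda_i|$ for all $i,j$. Let $P$ be a $C^{r-1,1}$ field of $k$-planes near $0$. Suppose that $A^mx\to0$ as $m\to\infty$, and that $P(A^{m+1}x)=AP(A^mx)$ for large $m$. Then $P(0)$ is $A$-invariant, and $P(A^mx)=P(0)$ for large $m$. The same holds with $A^{-1}$ in place of $A$.*

*Proof.* Invariance of $P(0)$ follows by continuity. After complexifying, $P(0)$ is spanned by the eigenvectors with indices in some set $I$. Near $0$, write $P$ as the graph of a matrix $(L_{ji})_{i\in I,\,j\notin I}$. The hypothesis gives $L_{ji}(A^mx)=b(\lambda_j/\lambda_i)^m$ for large $m$, where $b$ is a constant. Taylor's formula gives

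$$L_{ji}(A^mx)=\sum_{|\alpha|<r}c_\alpha(\lambda^\alpha)^m+O(\eta^{rm}).$$

Put $\rho_\alpha=\lambda^\alpha\lambda_i/\lambda_j$. Then $b-\sum_\alpha c_\alpha\rho_\alpha^m\to0$. Since $\alpha$ has nonnegative entries and $i\ne j$, independence gives $\rho_\alpha\ne1$. Apply the operator $\prod_\alpha(\sigma-\rho_\alpha)$ to this sequence, where $\sigma$ is the shift in $m$. It annihilates the sum and leaves $b\prod_\alpha(1-\rho_\alpha)=0$. Hence $b=0$. ∎

**Lemma S3.** *Conditions (G1)–(G3) hold outside a shy and meager set.*

*Proof.* A periodic orbit is specified by a point and its minimal period. A transverse homoclinic orbit is further specified by a point on a local unstable manifold of rational size and a time at which that point reaches the local stable manifold. These data, together with $v$, range over a separable metric space. By Lindelöf's theorem it suffices to treat configurations close to a given one, with field $v_0$.

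*The perturbations.* Take a short flow box for $v_0$, with coordinates $(t,x)$ in which $v_0=\partial_t$, entrance section $\Sigma_-$ and exit section $\Sigma_+$. Let $E$ be the space of fields

$$e=\psi(t)\chi(x)\big(c\,\partial_t+(a+Bx)\cdot\partial_x\big),\qquad a\in\mathbb R^d,\ B\in\mathbb R^{d\times d},\ c\in\mathbb R .$$

Here $\psi\chi$ is supported inside the box, $\int\psi=1$, and $\chi=1$ near $0$. Let $g_e$ be the transition map of $v+e$ across the box, and let $\tau_e$ be the transit time.

For $v=v_0$ and $x=0$, the derivative of $e\mapsto(g_e(x),Dg_e(x),\tau_e(x))$ at $e=0$ is $(a,B,-c)$. This map is therefore a submersion whenever $v+e$ is near $v_0$ and $x$ is near $0$. We obtain the following principle.

> $(\ast)$ Let $X$ be a manifold of entrance points near $0$, and let $Z$ be a countable union of submanifolds of codimension greater than $\dim X$. For almost every $e$ with $v+e$ near $v_0$, no $x\in X$ satisfies $(x,g_e(x),Dg_e(x),\tau_e(x))\in Z$.

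Indeed, the pairs $(x,e)$ that do satisfy this form a countable union of manifolds of dimension less than $\dim E$.

*Condition (G1).* Place the box on the periodic orbit. The return map to $\Sigma_-$ is $h\circ g_e$, with $h$ independent of $e$. Being a fixed point imposes $d$ conditions. A given multiplicative relation confines the derivative to a proper algebraic subset, which imposes at least one more. So $(\ast)$ applies. With $x$ restricted to a compact ball, the fields satisfying the relation form a locally closed set with null slices. Such a set is shy and nowhere dense, and there are countably many relations.

*Condition (G2).* Use disjoint boxes on the two orbits, and apply the same argument to the product of the two probe spaces. Two fixed points with equal return times impose $2d+1$ conditions on $2d$ variables.

*Condition (G3).* Let $\mathcal U$ be a neighborhood of $v_0$ on which $p$ and $\Gamma$ have continuations $p(v)$ and $\Gamma(v)$, and on which one pair $(\eta,r)$ satisfies the inequalities in Lemma S2. For $K\in\mathbb N$, let $\mathcal B_K$ be the set of $v\in\mathcal U$ with the following property: on the open ball of radius $1/K$ about $p(v)$ in $\Sigma$, some $k$-plane field of $C^{r-1,1}$ norm at most $K$ is invariant along $\Gamma(v)$. Every violation of (G3) by this configuration lies in some $\mathcal B_K$. By the Arzelà–Ascoli theorem, $\mathcal B_K$ is closed in $\mathcal U$.

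Place a small box on $\Gamma$, away from the periodic orbit and from the rest of $\Gamma$, and shrink $\mathcal U$ accordingly. Fix $v\in\mathcal U$ satisfying (G1), and linearize its return map at $p(v)$ by Sternberg's theorem. Let $P_0$ be one of the finitely many invariant $k$-planes of the linear map.

Transport the constant field $P_0$ forward from the local unstable manifold to the box. This gives a smooth plane field $P^u$ on a piece $X\subset\Sigma_-$ of the unstable manifold. Transporting backward from the local stable manifold gives a smooth plane field $P^s$ on a piece $X'\subset\Sigma_+$ of the stable manifold. None of these objects changes when $v$ is replaced by $v+e$.

If $v+e\in\mathcal B_K$, Lemma S2 applies at both ends of $\Gamma(v+e)$. So, for some $P_0$ and some $x\in X$,

$$g_e(x)\in X',\qquad Dg_e(x)P^u(x)=P^s(g_e(x)).$$

The first condition has codimension $d-\dim X'=\dim X$. The second adds $k(d-k)>0$. By $(\ast)$, such $e$ form a null set.

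Thus the part of $\mathcal B_K$ outside the exceptional set for (G1) is a Borel set with null slices. Since (G1) holds on a dense set, $\mathcal B_K$ also has empty interior. Taking countable unions completes the proof. ∎

*Proof of Theorem S1.* Assume (G1)–(G3).

(a) For $x\in\Lambda$ define

$$W(x)=\{w(x): w\text{ is smooth and preserves }\mu\}.$$

This is a linear subspace containing $v(x)$. Pushing fields forward by the flow shows that $D\varphi_tW(x)=W(\varphi_tx)$.

Let $k+1$ be the largest dimension of $W$ on $\Lambda$. Linear independence is an open condition, so this dimension is attained on a relatively open subset of $\Lambda$. That subset contains a point $p$ of a periodic orbit $O$ with $H(O)=\Lambda$. Choose smooth fields $w_1,\dots,w_k$ preserving $\mu$ such that $v,w_1,\dots,w_k$ give a basis of $W(p)$. By maximality, they give a basis of $W(x)$ for all $x\in\Lambda$ near $p$.

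Suppose that $0<k<d$, and let $\Sigma$ be a cross-section at $p$. Then

$$P(x)=\operatorname{span}\{v(x),w_1(x),\dots,w_k(x)\}\cap T_x\Sigma$$

is a smooth field of $k$-planes near $p$. It equals $W(x)\cap T_x\Sigma$ on $\Lambda$, so it is invariant along every transverse homoclinic orbit of $O$. This contradicts (G3).

Suppose that $k=d$. Then $w_0=v,w_1,\dots,w_d$ form a frame near $p$. The equations $\operatorname{div}(w_i\mu)=0$ can be solved to give $\nabla\mu=b\,\mu$ as distributions, with $b$ smooth. Bootstrapping in local Sobolev spaces shows that $\mu$ has a smooth density $\rho$ near $p$. Since $\nabla\rho=b\rho$, on a small ball $\rho$ either vanishes identically or vanishes nowhere. As $p\in\operatorname{supp}\mu$, we have $\rho(p)>0$.

Let $T$ be the period of $O$. Invariance of $\mu$ gives $\rho(p)\det D\varphi_T(p)=\rho(p)$. The product of the multipliers is therefore $1$, which contradicts (G1).

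Hence $k=0$, and Lemma S1(i) proves (a).

(b) The field $S_*v$ is smooth and preserves $\mu$. By (a) and Lemma S1(ii), we have $S\circ\varphi_t=\varphi_{ct}\circ S$ on $\Lambda$ with $c=\pm1$. So $S$ preserves minimal periods, and by (G2) it maps each periodic orbit in $\Lambda$ onto itself.

Let $\Gamma\ni q$ and $\Gamma'\ni q'$ be distinct transverse homoclinic orbits of $O$. The set $O\cup\Gamma$ is a Hausdorff limit of periodic orbits in $\Lambda$, so it is $S$-invariant. Since $S(O)=O$, we get $S(q)=\varphi_{t(q)}(q)$ for some $t(q)\in\mathbb R$. Define $t(q')$ in the same way.

Now let $\gamma_j\subset\Lambda$ be a periodic orbit that follows $\Gamma$, makes $j$ turns along $O$, follows $\Gamma'$, and makes $2j$ turns along $O$. It contains points $x_j\to q$ and $x_j'=\varphi_{s_j}(x_j)\to q'$. Its minimal period $T_j$ satisfies $T_j\to\infty$ and $s_j/T_j\to1/3$.

The orbit $\gamma_j$ is $S$-invariant and passes only once per period near any given point of $\Gamma\cup\Gamma'$. Continuity of $S$ therefore gives

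$$S(x_j)=\varphi_{t(q)+o(1)}(x_j),\qquad S(x_j')=\varphi_{t(q')+o(1)}(x_j').$$

Comparing with $S(x_j')=\varphi_{cs_j}(S(x_j))$, we find

$$(c-1)s_j\equiv t(q')-t(q)+o(1)\pmod{T_j}.$$

If $c=-1$, the distance from the left side to $T_j\mathbb Z$ tends to infinity, which is impossible. So $c=1$, and then $t(q)=t(q')$. Thus $S$ agrees with a single map $\varphi_t$ on all transverse homoclinic orbits of $O$. These are dense in $\Lambda$. ∎

#### 3.3.2 Proof of Theorem S2

We will show that a second measure-preserving direction forces $E^{cu}$ to vary regularly along stable leaves, and that the equilibrium forbids this.

**Lemma S4.** *If a $C^1$ field $w$ preserves $\mu$, then $w\in E^{cu}$ on $\Lambda$.*

*Proof.* Otherwise, by (L2), $w$ is transverse to a small disc in $W^u(O)\subset\Lambda$. The flow of $w$ preserves $\Lambda$, and it sweeps this disc through an open set. But $\Lambda$ has zero volume, because it is compact and invariant and $\operatorname{div}v<0$. ∎

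We next choose a time step. Put $m_t(x)=\|(D\varphi_t|_{E_x^{cu}})^{-1}\|$. The function

$$a_t(x)=\log\big(\kappa_t(x)\,\|D\varphi_t(x)\|\max(1,m_t(x))\big)$$

is continuous and subadditive. For an ergodic measure other than $\delta_o$, the exponents on $E^{cu}$ are zero and a positive number. The growth rate of $a_t$ is then the sum of all three exponents, namely $-41/3$. For $\delta_o$ the rate is $\lambda_s+\lambda_u-\lambda_w=-25/3$. (The same inequalities appear in [26].)

By [25], the maximal growth rate of a continuous subadditive function on a compact set is the supremum of its rates over ergodic measures. We may therefore fix $N$ with $e^{a_N}\le1/4$ on $\Lambda$. In particular, $\kappa_N\le1/4$. By continuity, there is $\rho\in(0,1)$ such that

$$K(x,c):=\kappa_N(x)\,\|D\varphi_N(H_x(c))\|\quad\text{satisfies}\quad K(x,c)\max(1,m_N(x))\le\tfrac12\quad\text{for }|c|\le\rho. \tag{S1}$$

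Whenever $H_x(s)\in\Lambda$, let $\theta_x(s)$ be the covector with kernel $E^{cu}_{H_x(s)}$ normalized by $\theta_x(s)H_x'(s)=1$. It is uniformly bounded for bounded $s$. By (L4) and the invariance of $E^{cu}$,

$$\theta_x(s)=\kappa_t(x)^{-1}\,\theta_{\varphi_tx}(\kappa_t(x)s)\,D\varphi_t(H_x(s)). \tag{S2}$$

We use the divided differences $f[a,b]=(f(b)-f(a))/(b-a)$ and $f[0,b,c]=(f[0,c]-f[0,b])/(c-b)$. They satisfy

$$(fg)[0,b]=f[0,b]g(0)+f(b)g[0,b],$$
$$(fg)[0,b,c]=f[0,b,c]g(c)+f[0,b]g[b,c]+f(0)g[0,b,c].$$

Let $b,c\in[-\rho,\rho]$ be distinct and nonzero, with $H_x(b),H_x(c)\in\Lambda$. Put $\beta=\theta_x[0,b]$. A tilde denotes the corresponding quantity after time $t$, with $x,b,c$ replaced by $\varphi_tx,\kappa_tb,\kappa_tc$. Applying the product rules to (S2) gives

$$|\beta-\tilde\beta\,D\varphi_t(x)|\le C\qquad(0\le t\le N), \tag{S3}$$

$$|\theta_x[0,b,c]|\le K(x,c)\,|\tilde\theta[0,\tilde b,\tilde c]|+C(1+|\tilde\beta|)\qquad(t=N). \tag{S4}$$

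Here and below, $C$ denotes constants independent of $x,b,c$. Applying the first product rule to $\theta_xH_x'=1$ gives $|\beta H_x'(0)|\le C$. Hence

$$|\beta|\le C\big(1+\|\beta|_{E^{cu}_x}\|\big). \tag{S5}$$

**Lemma S5.** *Suppose that a $C^2$ field $w$ preserves $\mu$, and that $v\times w\neq0$ at some point of $\Lambda$. Then there is $C_1$ such that, for every $x\in\Lambda$ with dense forward orbit and all $b,c$ as above,*

$$|\theta_x[0,b,c]|\le C_1\big(1+|\theta_x[0,b]|\big).$$

*Proof.* Let $x_j,b_j,c_j$ be the data after time $jN$. Put

$$D_j=|\theta_{x_j}[0,b_j,c_j]|,\qquad B_j=\big\|\theta_{x_j}[0,b_j]|_{E^{cu}_{x_j}}\big\|,\qquad K_j=K(x_j,c_j).$$

By (S3)–(S5),

$$B_{j+1}\le m_N(x_j)(B_j+C),\qquad D_j\le K_jD_{j+1}+C(1+B_j).$$

Let $\Pi_j=K_0\cdots K_{j-1}$. By (S1), we have $\Pi_j\le2^{-j}$ and $\Pi_{j+1}B_{j+1}\le\frac12\Pi_jB_j+C2^{-j}$. Summing gives $\sum_j\Pi_jB_j\le C(1+B_0)$. Iterating the inequality for $D_j$, we obtain

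$$D_0\le2^{-j}D_j+C(1+B_0)\qquad\text{for every }j. \tag{S6}$$

It remains to bound $D_j$ along a subsequence. Choose a closed ball $V$, centered on $\Lambda$, on which $v\times w\ne0$. For $0\le t\le N$, regard $\nu_t=v\times(\varphi_t)_*w$ as a covector field. It is nonzero on $\varphi_t(V)$, with $C^2$ bounds uniform in $t$. By Lemma S4, its kernel at points of $\Lambda\cap\varphi_t(V)$ is $E^{cu}$.

The forward orbit of $x$ visits the concentric ball $V'$ of half the radius at arbitrarily large times. So for infinitely many $j$, we have $x_j\in\varphi_t(V')$ for some $t\in[0,N]$. For these $j$, on an interval of uniform size about $0$, the function $\theta_{x_j}$ is a restriction of

$$s\mapsto \frac{\nu_t(H_{x_j}(s))}{\nu_t(H_{x_j}(s))\,H'_{x_j}(s)} .$$

This function is uniformly $C^2$ by (L4). Since $b_j,c_j\to0$, the corresponding $D_j$ are bounded. The lemma now follows from (S6). ∎

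To apply Lemma S5, we need a third point of $\Lambda$ on certain stable leaves.

**Lemma S6.** *Let $z\in\Lambda\setminus\{o\}$ lie in $W^s(o)\cup W^u(o)$. Then $W^{ss}(z)$ meets a $C^1$ disc contained in $\Lambda$ transversally, at an interior point of the disc different from $z$.*

*Proof.* We first note that $x_3\ge0$ on $\Lambda$. Indeed, $h=x_3-x_1^2/20$ satisfies $\dot h\ge-\frac83h$, so $h\ge0$ on any orbit that is bounded in the past.

Near $o$, the stable manifold is $\{\xi_u=0\}$, and its strong stable leaves are the segments on which $\xi_w$ is constant. A point of $\Lambda\setminus\{o\}$ on the $\xi_s$-axis would have $0\ne v\in E^s$, contrary to (L1). Every other orbit in $W^s(o)$ approaches $o$ tangentially to the $x_3$-axis, from the side determined by the sign of $\xi_w$. This sign is therefore constant on $\Lambda\cap\{\xi_u=0\}\setminus\{o\}$. Consequently, any two points of $\Lambda\cap W^s(o)\setminus\{o\}$ can be placed on one strong stable leaf by flowing one of them.

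By (L3), one such leaf meets $W^u(O)$, so all of them do. The intersections are transverse, because $W^u(O)$ is tangent to $E^{cu}$. Since $O$ has a transverse homoclinic orbit, the inclination lemma gives infinitely many disjoint discs of $W^u(O)$ accumulating on any given one. Each of these leaves therefore meets $W^u(O)$ in infinitely many points. This proves the lemma for $z\in W^s(o)$.

Now let $z\in W^u(o)$, and suppose first that $o\in\omega(z)$. The forward orbit of $z$ then contains or accumulates on a point of $\Lambda\cap W^s(o)\setminus\{o\}$. By transversality and continuity of the leaves, $W^{ss}(\varphi_tz)$ crosses $W^u(O)$ for some $t$. Hence so does $W^{ss}(z)$. The crossing point differs from $z$, since its backward orbit tends to $O$.

If $o\notin\omega(z)$, then $\omega(z)$ is hyperbolic by (L1). Take a small local weak unstable disc of one of its points. This disc lies in $\Lambda$, because $\Lambda$ is attracting. It is disjoint from $W^u(o)$, because its backward images stay near $\omega(z)$. The leaf $W^{ss}(\varphi_tz)$ crosses it when $\varphi_tz$ is close to its center. Flowing back by $t$ finishes the proof. ∎

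*Proof of Theorem S2.* (a) By Lemma S1(i), it suffices to show that $v\times w=0$ on $\Lambda$. Suppose not, so that Lemma S5 applies.

*Step 1: a pair of orbits.* Take $x\in\Lambda$ with dense forward orbit. By Lemma S6 and transversality, all points in some nonempty open subset of $\Lambda$ have a second point of $\Lambda$ on their leaf. After flowing $x$ forward, we may thus assume that $H_x(b)\in\Lambda$ for some $b\neq0$. Write

$$x_t=\varphi_tx,\qquad b_t=\kappa_t(x)b\to0,\qquad \beta_t=\theta_{x_t}[0,b_t].$$

*Step 2: an upper bound.* Let $z$ be as in Lemma S6. We claim that for all sufficiently large $T$,

$$\beta_{t_j}\text{ is bounded whenever }t_j\to\infty\text{ and }x_{t_j}\to\varphi_Tz. \tag{S7}$$

The leaf of $\varphi_Tz$ crosses a disc in $\Lambda$ at a parameter $c_T\ne0$, and $c_T\to0$ as $T\to\infty$. Take $T$ so large that $|c_T|<\min(\rho,1/(4C_1))$. By transversality, there are parameters $c_j\to c_T$ with $H_{x_{t_j}}(c_j)\in\Lambda$. For large $j$, Lemma S5 gives

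$$|\beta_{t_j}|\le|\theta_{x_{t_j}}[0,c_j]|+|c_j-b_{t_j}|\,|\theta_{x_{t_j}}[0,b_{t_j},c_j]|\le\frac C{|c_j|}+\frac12\big(1+|\beta_{t_j}|\big).$$

This proves (S7).

*Step 3: the value on the flow direction.* Since $v\in E^{cu}$, the product $\theta_{x_t}(s)\,v(H_{x_t}(s))$ vanishes at $s=0$ and at $s=b_t$. Hence

$$\beta_t\,v(x_t)=-\theta_{x_t}(b_t)\,(v\circ H_{x_t})[0,b_t].$$

If $t_j\to\infty$ and $x_{t_j}\to q$, it follows that

$$\beta_{t_j}v(x_{t_j})\to-\ell(q),\qquad\text{where}\quad\ell(q):=\theta_q(0)\,Dv(q)\,H_q'(0). \tag{S8}$$

The function $\ell$ is continuous on $\Lambda$, and $\ell(o)=\lambda_s\neq0$.

*Step 4: passage near the equilibrium.* The orbit of $x$ accumulates on $o$ without converging to it. It therefore passes through a small cube of the linearizing chart during intervals $[s_j,t_j]$ with $s_j\to\infty$ and $t_j-s_j\to\infty$. Along a subsequence,

$$x_{s_j}\to q_0\in\Lambda\cap W^s(o)\setminus\{o\},\qquad x_{t_j}\to z_0\in\Lambda\cap W^u(o)\setminus\{o\}.$$

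Fix $T$ for which (S7) holds at $z_0$. Let $T'$ be any number large enough for (S7) to hold at $q_0$, and put $q=\varphi_{T'}q_0$. Let $u_j$ be the tangent vector at $x_{s_j+T'}$ whose chart components are those of $v(q)$. Then $u_j\to v(q)$. Its $\xi_u$-component is zero, so

$$|D\varphi_\tau u_j|\le C_2\,e^{\lambda_w\tau}|v(q)|\qquad\text{for }0\le\tau\le L_j:=t_j+T-s_j-T'.$$

The constant $C_2$ depends on $T$, but not on $T'$ or $j$.

Apply (S3) repeatedly along this segment, in steps of length $N$ followed by one possibly shorter step. This gives

$$|\beta_{s_j+T'}\,u_j|\le|\beta_{t_j+T}|\,|D\varphi_{L_j}u_j|+C\sum_{0\le iN\le L_j}|D\varphi_{iN}u_j| .$$

The first term on the right tends to zero, by (S7) at $z_0$. The second is at most $C_3|v(q)|$, with $C_3$ independent of $T'$. On the left, $\beta_{s_j+T'}$ is bounded by (S7) at $q_0$, and $u_j-v(x_{s_j+T'})\to0$. So the left side tends to $|\ell(q)|$ by (S8). We conclude that

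$$|\ell(q)|\le C_3|v(q)|.$$

As $T'\to\infty$ we have $q\to o$, and the inequality becomes $|\lambda_s|\le0$. This contradiction proves (a).

(b) The field $S_*v$ is $C^2$ and preserves $\mu$. By (a) and Lemma S1(ii), we have $S\circ\varphi_t=\varphi_{ct}\circ S$ on $\Lambda$ with $c=\pm1$. In particular, $S(o)=o$.

For $z\in W^u(o)\setminus\{o\}$ we have $|\varphi_{-t}z|\asymp e^{-\lambda_ut}$ as $t\to\infty$. If $c=-1$, then $|\varphi_tS(z)|\asymp e^{-\lambda_ut}$, because $S$ is bi-Lipschitz near $o$. But orbits in $W^s(o)$ decay at rate $|\lambda_w|$ or $|\lambda_s|$, and neither equals $\lambda_u$. Hence $c=1$.

Suppose that two such maps $S,S'$ are uniformly $\delta$-close on $\Lambda$, with $\delta$ as in (L2). Take $x$ with dense orbit. The orbits of $S(x)$ and $S'(x)$ remain $\delta$-close, so $S'(x)=\varphi_tS(x)$ for some $t$. Commutation and density give $S'=S\circ\varphi_t$ on $\Lambda$. Since $C(\Lambda,\Lambda)$ is separable, countably many maps represent all of them up to a time shift. ∎

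#### 3.3.3 Proofs of Corollaries S1 and S2 and Proposition S1

*Proof of Corollary S1.* By the theorems, every competitor agrees on $\Lambda$ with some $R_t=S_j\circ\varphi_t$. Here $S_j$ comes from a countable family of maps commuting with the flow, which in Theorem S1 consists of the identity alone.

Choose $z_1,z_2\in\Lambda$ with dense orbits such that the four points $z_i,\varphi_\tau z_i$ are distinct. Outside finitely many hyperplanes, an observable takes four distinct values at these points. Fix such an observable $y_0$, an index $j$, and a time $t_0$ with $R_{t_0}\ne\varphi_\tau$ on $\Lambda$. By Lindelöf's theorem, it suffices to treat $y$ near $y_0$ and $t$ in a small compact interval $J$ about $t_0$.

Two continuous maps that commute with the flow and agree at $z_i$ agree on all of $\Lambda$. Hence $R_{t_0}z_i\ne\varphi_\tau z_i$ for $i=1,2$.

Choose smooth functions $k_i,l_i:\mathbb R\to\mathbb R$ with four disjoint supports, such that $k_i$ is the identity near $y_0(z_i)$ and $l_i$ is the identity near $y_0(\varphi_\tau z_i)$. Choose nonnegative bump functions $f_i,g_i$ that are positive at $z_i$ and $\varphi_\tau z_i$, respectively. If their supports and $J$ are small enough, then $f_i\cdot(g_i\circ R_t)=0$ on $\Lambda$ for all $t\in J$.

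Put $y_{a,b}=y+\sum_i(a_if_i+b_ig_i)$. For small supports, and for $y$ and $y_{a,b}$ near $y_0$, we have

$$k_i\circ y_{a,b}=k_i\circ y+a_if_i,\qquad l_i\circ y_{a,b}=l_i\circ y+b_ig_i .$$

Equality of the two delay measures for the observable $y_{a,b}$ forces both of the quantities

$$Q_i(t,a,b)=\int (k_i\circ y_{a,b})\,\big(l_i\circ y_{a,b}\circ R_t-l_i\circ y_{a,b}\circ\varphi_\tau\big)\,d\mu,\qquad i=1,2,$$

to vanish. For fixed $t$, each has the form

$$Q_i=-\gamma_ia_ib_i+(\text{an affine function of }a_i,b_i),\qquad \gamma_i=\int f_i\,(g_i\circ\varphi_\tau)\,d\mu>0 .$$

Integrating first in $b_i$ shows that, in a bounded square, the set $\{|Q_i|\le\varepsilon\}$ has area $O(\varepsilon\log(1/\varepsilon))$, uniformly in $t$. The two conditions involve separate variables, so together they define a set of volume $O(\varepsilon^2\log^2(1/\varepsilon))$.

The functions $Q_i$ are Lipschitz in $t$. Using an $\varepsilon$-net of $J$, we see that the parameters $(a,b)$ for which $Q_1=Q_2=0$ at some $t\in J$ have volume $O(\varepsilon\log^2(1/\varepsilon))$. Letting $\varepsilon\to0$ shows that this volume is zero. The corresponding observables thus form a locally closed set with null slices, which is shy. ∎

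*Proof of Corollary S2.* Let $M$ be the image of $\Psi$, and let $w$ preserve $\Psi\#\mu$. If a smooth function $h$ vanishes on $M$, then testing (1) with $hf$ gives $\int f\,w\cdot\nabla h\,d(\Psi\#\mu)=0$ for all $f$. So $w$ is tangent to $M$ at every point of $\Psi(\Lambda)$.

The orthogonal projection of $w|_M$ onto $TM$ is therefore a smooth field on $M$ that agrees with $w$ on $\Psi(\Lambda)$. Test functions on $M$ extend to $\mathbb R^m$ near $\Psi(\Lambda)$, so the pullback of this field by $\Psi$ preserves $\mu$. Now apply Theorem S1(a) or Theorem S2(a). ∎

*Proof of Proposition S1.* Let $M_D$ be the matrix with entries $\int w_j\cdot\nabla f_\alpha\,d\mu$, where $\deg f_\alpha\le D$. Polynomials approximate test functions in $C^1$ on compact sets. Hence $\bigcap_D\ker M_D$ consists of those $\vartheta$ for which $\sum_j\vartheta_jw_j$ preserves $\mu$. By Theorem S1(a) or Theorem S2(a), and linear independence on $\Lambda$, this intersection is $\mathbb R\vartheta^*$. A decreasing sequence of subspaces of $\mathbb R^p$ stabilizes, so $\ker M_D=\mathbb R\vartheta^*$ for all large $D$.

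Fix such a $D$. The case $p=1$ is trivial. Otherwise, let $s>0$ be the least nonzero singular value of $M_D$, and put $\varepsilon=\|\widehat M-M_D\|$. By minimality of $\widehat\vartheta$,

$$s\operatorname{dist}(\widehat\vartheta,\mathbb R\vartheta^*)\le|M_D\widehat\vartheta|\le|\widehat M\widehat\vartheta|+\varepsilon\le\frac{|\widehat M\vartheta^*|}{|\vartheta^*|}+\varepsilon\le2\varepsilon .$$

The entries of $\widehat M$ are averages of bounded independent variables, so $\mathbb E\,\varepsilon=O(N^{-1/2})$. ∎
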